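\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Monotonicity of total mean curvatures in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a space of constant nonpositive curvature, the total mean curvatures $\M_r$ of a convex hypersurface increase when the hypersurface is enlarged. For every $r$ we determine all Hadamard manifolds with sectional curvature bounded above by a negative constant that share this property. For $r=2$ they are exactly the Einstein ones. For $r\ge3$ they are the real hyperbolic spaces, the complex hyperbolic spaces $\C H^n$ with $2r\le n+3$, the quaternionic hyperbolic spaces $\Hq H^n$ with $5r\le 2n+18$ and $(n,r)\ne(6,6)$, and the octonionic hyperbolic plane if $r\le6$. For arbitrary Hadamard manifolds we give a pointwise criterion. It shows that monotonicity for one $r\ge 3$ forces the manifold to be a symmetric space, and that the total Gauss--Kronecker curvature is monotone only in constant curvature.
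\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical monotonicity}
The \emph{total mean curvatures} of a closed convex hypersurface $\Gamma$ in an $m$-dimensional Riemannian manifold are
\begin{equation}
\M_r(\Gamma)=\int_\Gamma\sigma_r(\kappa_1,\dots,\kappa_{m-1}),\qquad r=0,\dots,m-1,
\end{equation}
where $\sigma_r$ is the $r$th elementary symmetric function and the $\kappa_i$ are the principal curvatures. Thus $\M_0$ is the area and $\M_{m-1}$ is the total Gauss--Kronecker curvature.

In $\R^m$, the Crofton formulas identify $\M_r(\Gamma)$, up to a constant, with the measure of the set of $(r+1)$-planes that meet $\Gamma$. In real hyperbolic space, $\M_r$ is a positive combination of such measures and, for $r=1$, the enclosed volume \cite{santalo}. In either case it follows that
\begin{equation}\label{eq:mono}
\M_r(\Gamma)\le\M_r(\Gamma')\qquad\text{whenever $\Gamma'$ is convex and encloses $\Gamma$.}
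\end{equation}

\subsection{Hadamard manifolds}
It is natural to ask whether \eqref{eq:mono} persists in a \emph{Hadamard manifold}, i.e.\ a complete simply connected manifold of nonpositive sectional curvature. Comparisons of this kind play a part in the approach to isoperimetric inequalities by way of total curvature \cite{kleiner,borbely,gs22}.

For $r=0$ the answer is yes, because the nearest point projection onto a convex set does not increase distances. Ghomi and Spruck \cite{gs23} proved \eqref{eq:mono} for $r=1$ in every Hadamard manifold. They also proved it for every $r$ if the two hypersurfaces are parallel, or if the curvature is constant. On the other hand, Dekster \cite{dekster} constructed a Hadamard manifold in which the total Gauss curvature is not monotone. As far as we know, it has remained open which manifolds satisfy \eqref{eq:mono} for a given $r\ge2$, even among the symmetric spaces of rank one.

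Each $\M_r$ is a smooth valuation. Bernig and Fu \cite{befu} characterized the monotone translation-invariant smooth valuations by the positivity of their first variations, and used this to describe the monotone cone of hermitian integral geometry. We follow the same plan in curved space. For invariant valuations on complex space forms, the first variations were computed by Abardia, Gallego and Solanes \cite{ags}. We need a formula that is valid in every Riemannian manifold, and we derive one directly.

\subsection{Results of the present paper}
We answer the question for all Hadamard manifolds whose curvature is bounded above by a negative constant, and for all Hadamard manifolds if $r=m-1$. In the remaining cases we reduce it to pointwise conditions on the curvature tensor.

\subsubsection{General theory}
In Section \ref{sect:variation} we compute the first variation of $\M_r$ (Theorem \ref{thm:variation}). No derivatives of the second fundamental form occur in it. It is a polynomial in the principal curvatures with homogeneous parts of degrees $r+1$, $r-1$, $r-2$ and $r-3$, and degenerate shape operators isolate these parts one at a time. This gives a necessary and sufficient condition for monotonicity (Theorem \ref{thm:criterion}).

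The part of degree $r-2$ is linear in the covariant derivative of the curvature tensor, and changes sign with the unit normal. If $\M_r$ is monotone it must therefore vanish. Section \ref{sect:rigidity} draws the consequences. In curvature $K\le-c<0$, the functional $\M_2$ is monotone if and only if the metric is Einstein (Theorem \ref{thm:einstein}). If $\M_r$ is monotone for a single $r\ge3$, then the manifold is a symmetric space (Theorem \ref{thm:symmetric}). The total Gauss--Kronecker curvature is monotone if and only if the sectional curvature is constant (Theorem \ref{thm:gk}). So the behavior found by Dekster occurs in every Hadamard manifold of nonconstant curvature and dimension at least three.

\subsubsection{Symmetric spaces of rank one}
In Section \ref{sect:rank one} we evaluate the criterion in the complex, quaternionic and octonionic hyperbolic spaces. In each of them $\M_r$ is monotone up to an explicit threshold in $r$, and not monotone beyond it (Theorem \ref{thm:rank one}). For $\C H^n$ the threshold is $(n+3)/2$, about a quarter of the real dimension. This completes the classification in negative curvature (Corollary \ref{cor:classification}).

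Section \ref{sect:questions} contains remarks on the spaces of higher rank, which we do not classify.

\section{Basics}

\subsection{Notation}\label{sect:notation}
Throughout, $M$ is a Hadamard manifold of dimension $m\ge3$, with connection $\nabla$. We put
\[
R(X,Y,Z,V)=\langle\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,V\rangle,
\]
so that $K(X,Y)=R(X,Y,Y,X)$ is the sectional curvature for orthonormal $X,Y$.

Let $N$ be a unit tangent vector and $e_1,\dots,e_{m-1}$ an orthonormal basis of $N^\perp$. We abbreviate
\[
K_{ij}=K(e_i,e_j),\qquad K_{jN}=K(e_j,N),\qquad C_{ijk}=R(e_i,e_j,N,e_k).
\]
Given a subspace $E\subset N^\perp$, the letter $F$ always denotes its orthogonal complement in $N^\perp$. We then take the basis to be the union of a basis of $E$ and a basis of $F$, and write $i\in E$ for $e_i\in E$.

\begin{definition}
For $E\subset N^\perp$ put
\begin{align}
\alpha(N,E)&=\sum_{i\in E,\,j\in F}K_{ij}-(\dim E+1)\sum_{j\in F}K_{jN},\label{eq:alpha}\\
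\beta(N,E)&=\sum_{j,k\in F,\ j<k}(\nabla_NR)(e_j,e_k,e_k,e_j),\label{eq:beta}\\
\gamma(N,E)&=\frac12\sum_{i,j,k\in F}C_{ijk}^2-\sum_{j\in F}\Big(\sum_{k\in F}C_{jkk}\Big)^2.\label{eq:gamma}
\end{align}
\end{definition}

These are contractions of tensors over $E$ and $F$, so they do not depend on the bases. If $\Ric=-\Lambda g$ and $p=\dim E$, then $\sum_{j\in F}K_{jN}=-\Lambda-\sum_{i\in E}K_{iN}$, and similarly for $\sum_{j\in F}K_{ij}$. Hence in the Einstein case
\begin{equation}\label{eq:alpha einstein}
\alpha(N,E)=\Lambda+p\sum_{i\in E}K_{iN}-\sum_{i,j\in E,\ i\ne j}K_{ij}.
\end{equation}

\subsection{Convex hypersurfaces}
A \textbf{convex hypersurface} is the smooth boundary $\Gamma$ of a compact convex set with nonempty interior. We denote its outer unit normal by $N$, its connection by $D$, and its shape operator by $SX=\nabla_XN$. Then $S\ge0$. Conversely, a closed connected hypersurface of $M$ with $S\geq 0$ is convex \cite{alexander}. We call $\Gamma$ \textbf{strictly convex} if $S>0$. The Codazzi equation reads
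\begin{equation}\label{eq:codazzi}
D_iS_{jk}-D_jS_{ik}=C_{ijk}.
\end{equation}

\begin{definition}
$\M_r$ is \textbf{monotone} on $M$ if $\M_r(\partial A)\le\M_r(\partial B)$ whenever $A\subset B$ are compact convex sets bounded by convex hypersurfaces.
\end{definition}

The next two lemmas reduce this to an infinitesimal condition.

\begin{lemma}\label{lem:path}
Suppose that $\M_r$ is nondecreasing along every smooth family of strictly convex hypersurfaces with nonnegative outer normal speed. Then $\M_r$ is monotone.
\end{lemma}

\begin{proof}
Let $A\subset B$ be as in the definition. The distance functions $d_A\ge d_B$ are convex, and smooth where they are positive. Fix $o\in A$ and $\epsilon,\eta>0$. Let $\chi$ be a smooth convex function that vanishes on $(-\infty,\epsilon/2]$ and has $\chi(\epsilon)=1$. For $s\in[0,1]$ put
\[
w_s=(1-s)\chi(d_A)+s\chi(d_B)+\eta\, d(o,\cdot)^2 .
\]
This function is smooth and proper, has positive definite Hessian, and vanishes at $o$. So $\Gamma_s=\{w_s=1\}$ is a smooth family of strictly convex hypersurfaces. It moves outward because $\partial_sw_s\le0$. Therefore $\M_r(\Gamma_0)\le\M_r(\Gamma_1)$.

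As $\eta\to0$, the hypersurfaces $\Gamma_0,\Gamma_1$ converge smoothly to $\{d_A=\epsilon\}$ and $\{d_B=\epsilon\}$. As $\epsilon\to0$, these converge smoothly to $\partial A$ and $\partial B$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $N\in T_xM$ be a unit vector and $S$ a positive definite symmetric operator on $N^\perp$. There are arbitrarily small strictly convex hypersurfaces through $x$ with outer normal $N$ and shape operator $S$ at $x$.
\end{lemma}

\begin{proof}
In normal coordinates $v=v'+v_NN$ at $x$, with $v'\perp N$, put
\[
w(v)=v_N+\tfrac12\langle Sv',v'\rangle+\tfrac L2v_N^2 .
\]
Then $\{w=0\}$ is a coordinate ellipsoid with the required normal and shape operator at $x$, and it shrinks to $x$ as $L\to\infty$. On it $|1+Lv_N|\le1$, so $dw$ stays bounded, while the Christoffel symbols tend to zero. The coordinate Hessian of $w$ is bounded below by a positive constant independent of $L\ge1$. Hence $\nabla^2w>0$ along $\{w=0\}$ for large $L$.
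\end{proof}

\section{The first variation}\label{sect:variation}

\subsection{The variation formula}
At a point of a hypersurface, let $e_1,\dots,e_{m-1}$ be principal directions, with principal curvatures $\kappa_i$. For $I\subset\{1,\dots,m-1\}$ put $\kappa_I=\prod_{i\in I}\kappa_i$, and let $E_I$ be the span of the $e_i$ with $i\in I$. Sums over sets of negative cardinality are zero, and $\sigma_m=0$.

The following extends Reilly's formula \cite{reilly} for space forms. The first divergence of the Newton tensors in a general ambient space, \eqref{eq:div T} below, also underlies the comparison formulas of \cite{gs22,gs23}. We differentiate once more.

\begin{theorem}\label{thm:variation}
Let $\Gamma_s$ be a smooth family of closed hypersurfaces with normal speed $f$. Then $\frac d{ds}\M_r(\Gamma_s)=\int_{\Gamma_s}f\,\E_r$, where $\E_r$ is the smooth function
\begin{equation}\label{eq:E}
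\begin{aligned}
\E_r={}&(r+1)\sigma_{r+1}+\sum_{|I|=r-1}\kappa_I\,\alpha(N,E_I)\\
&+\sum_{|I|=r-2}\kappa_I\,\beta(N,E_I)+\sum_{|I|=r-3}\kappa_I\,\gamma(N,E_I).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We treat all $r$ at once. For small $t$ put
\[
W=\mathrm{id}+tS,\qquad U=W^{-1},\qquad T=(\det W)\,U,
\]
so that $\sum_rt^r\M_r=\int\det W$. The area element varies at the rate $f\tr S$, and the shape operator varies by $-D^2f-f(S^2+R_N)$, where $\langle R_NX,Y\rangle=R(X,N,N,Y)$. Since $\det W\tr S-t\tr(TS^2)=\tr(TS)$, two integrations by parts give
\begin{equation}\label{eq:gen}
\sum_rt^r\E_r=\tr(TS)-t\tr(TR_N)-t\dv\dv T .
\end{equation}
The first term is $\frac d{dt}\det W=\sum_r(r+1)\sigma_{r+1}t^r$.

We compute the last term in an orthonormal frame, summing over repeated indices. We have $D_i\det W=t\det W\,U_{kl}D_iS_{kl}$ and $D_iU=-tU(D_iS)U$. With \eqref{eq:codazzi} this yields
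\begin{equation}\label{eq:div T}
D_iT_{ij}=t\,T_{ij}Y_i,\qquad\text{where } Y_i=U_{kl}C_{ikl}.
\end{equation}
Differentiating again,
\begin{align*}
\dv\dv T={}&t\,(D_jT_{ij})Y_i+t\,T_{ij}U_{kl}D_jC_{ikl}\\
&-t^2\,T_{ij}U_{ka}U_{lb}\,(D_jS_{ab})\,C_{ikl}.
\end{align*}
The tensor $T_{ij}U_{ka}C_{ikl}$ is skew in $j,a$, because $C_{ikl}$ is skew in $i,k$. By \eqref{eq:codazzi} we may therefore replace $D_jS_{ab}$ by $\frac12C_{jab}$ in the last term. We now drop the summation convention and evaluate in a principal basis, with $u_i=(1+t\kappa_i)^{-1}$. This gives
\begin{equation}\label{eq:divdiv}
\frac{\dv\dv T}{\det W}=t\sum_{j\ne k}u_ju_k\,D_jC_{jkk}-t^2Q,
\end{equation}
where
\[
Q=\frac12\sum_{i,j,k}u_iu_ju_kC_{ijk}^2-\sum_iu_i\Big(\sum_ju_jC_{ijj}\Big)^2 .
\]
The terms of $Q$ with a repeated index cancel, so
\begin{equation}\label{eq:Q}
Q=\sum_{i,j,k\text{ distinct}}u_iu_ju_k\big(\tfrac12C_{ijk}^2-C_{ijj}C_{ikk}\big).
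\end{equation}
In the same way, $\gamma(N,E)$ is the sum of $\frac12C_{ijk}^2-C_{ijj}C_{ikk}$ over distinct $i,j,k\in F$.

Next, $\nabla_XY=D_XY-\langle SX,Y\rangle N$ and $\nabla_XN=SX$ imply, for $j\ne k$,
\[
D_jC_{jkk}=(\nabla_{e_j}R)(e_j,e_k,N,e_k)+\kappa_j(K_{kN}-K_{jk}).
\]
By the second Bianchi identity,
\[
(\nabla_{e_j}R)(e_j,e_k,N,e_k)+(\nabla_{e_k}R)(e_k,e_j,N,e_j)=-(\nabla_NR)(e_j,e_k,e_k,e_j).
\]
Substituting in \eqref{eq:divdiv}, we find that the last two terms of \eqref{eq:gen} add up to $\det W$ times
\begin{equation}\label{eq:collect}
\begin{aligned}
&-t\sum_ku_kK_{kN}+t\sum_{j\ne k}t\kappa_ju_ju_k(K_{jk}-K_{kN})\\
&\qquad+t^2\sum_{j<k}u_ju_k(\nabla_NR)(e_j,e_k,e_k,e_j)+t^3Q .
\end{aligned}
\end{equation}
For any set $J$ of indices, and for $j\neq k$,
\[
\det W\prod_{i\in J}u_i=\sum_{I\cap J=\emptyset}t^{|I|}\kappa_I,\qquad
\det W\cdot t\kappa_ju_ju_k=\sum_{I\ni j,\ I\not\ni k}t^{|I|}\kappa_I .
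\]
So after multiplication by $\det W$, the first line of \eqref{eq:collect} becomes $\sum_It^{|I|+1}\kappa_I\alpha(N,E_I)$. By \eqref{eq:Q} the second line becomes
\[
\sum_It^{|I|+2}\kappa_I\beta(N,E_I)+\sum_It^{|I|+3}\kappa_I\gamma(N,E_I).
\]
Comparing coefficients of $t^r$ gives \eqref{eq:E}.
\end{proof}

\subsection{A criterion for monotonicity}

\begin{theorem}\label{thm:criterion}
Let $0\le r\le m-1$. Then $\M_r$ is monotone on $M$ if and only if the following hold for all unit vectors $N$ and all subspaces $E\subset N^\perp$:
\begin{enumerate}
\item[(i)] $\alpha(N,E)\ge0$ if $\dim E=r-1$;
\item[(ii)] $\beta(N,E)=0$ if $\dim E=r-2$;
\item[(iii)] $\gamma(N,E)\ge0$ if $\dim E=r-3$.
\end{enumerate}
If one of these fails at a point $x$, then monotonicity fails for strictly convex hypersurfaces in every neighborhood of $x$.
\end{theorem}

\begin{proof}
If (i)--(iii) hold, then $\E_r\ge0$ on every convex hypersurface, and Lemma \ref{lem:path} applies.

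Conversely, suppose that \eqref{eq:E} is negative for some orthonormal basis $e_1,\dots,e_{m-1},N$ of $T_xM$ and some $\kappa_i>0$. Realize these data by a small strictly convex hypersurface $\Gamma$, using Lemma \ref{lem:realize}. Let $f\ge0$ be a nonzero smooth function on $\Gamma$ supported in $\{\E_r<0\}$. For small $s>0$, the normal graph of $sf$ is strictly convex, encloses $\Gamma$, and has smaller $\M_r$.

So if $\M_r$ is monotone near $x$, then \eqref{eq:E} is nonnegative at $x$ for all $\kappa_i>0$, and by continuity for all $\kappa_i\ge0$. Take $\kappa_i=\kappa$ for $i\in E$ and $\kappa_j=0$ for $j\in F$, and let $\kappa\to\infty$. For $\dim E=r-1$, $r-2$, $r-3$, the coefficient of $\kappa^{\dim E}$ is respectively $\alpha(N,E)$, $\beta(N,E)$, $\gamma(N,E)$, and no higher power of $\kappa$ occurs. Hence all three are nonnegative. Finally, $\beta(-N,E)=-\beta(N,E)$.
\end{proof}

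For $r=1$ the only condition is $\Ric\le0$. In constant curvature $K\le 0$ we have $\beta=\gamma=0$, and $\alpha=-(m-r)K$ for $\dim E=r-1$. Thus we recover the corresponding results of \cite{gs23}.

\section{Rigidity}\label{sect:rigidity}

\subsection{The second mean curvature}

\begin{lemma}\label{lem:cyclic}
Suppose that $\M_r$ is monotone for some $2\le r\le m-1$. Then $\beta(N,E)=0$ whenever $\dim E\le r-2$. Moreover the scalar curvature is constant, and
\begin{equation}\label{eq:cyclic}
(\nabla_X\Ric)(X,X)=0\quad\text{for all }X.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:criterion}, the sum \eqref{eq:beta} vanishes whenever $F\subset N^\perp$ has dimension $l=m+1-r\ge2$. If $F$ has dimension $l'>l$, we add these relations over all $l$-dimensional coordinate subspaces of $F$. The result is $\binom{l'-2}{l-2}$ times the sum for $F$. This proves the first assertion.

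The case $E=0$ says that
\[
(\nabla_X\Ric)(X,X)=\tfrac12|X|^2\,d\Scal(X)
\]
for all $X$. Apply the Laplacian of $T_xM$ to this identity of cubic polynomials in $X$, and use $\dv\Ric=\frac12d\Scal$. We get $4\,d\Scal=(m+2)\,d\Scal$. Hence $d\Scal=0$, and \eqref{eq:cyclic} follows.
\end{proof}

\begin{theorem}\label{thm:einstein}
If $M$ is Einstein, then $\M_2$ is monotone. If $K\le-c<0$ and $\M_2$ is monotone, then $M$ is Einstein.
\end{theorem}

\begin{proof}
Let $\Ric=-\Lambda g$. Then $\beta(N,0)=0$. By \eqref{eq:alpha einstein}, $\alpha(N,\R e)=\Lambda+K(e,N)$, which is nonnegative because $K\le0$. So $\M_2$ is monotone.

For the converse we use the Bochner argument that Gray \cite{gray} applied to compact manifolds satisfying \eqref{eq:cyclic}. Let $G$ be the traceless Ricci tensor, with eigenvalues $\lambda_i$. By Lemma \ref{lem:cyclic}, $\dv G=0$ and
\[
\nabla_iG_{jk}+\nabla_jG_{ki}+\nabla_kG_{ij}=0 .
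\]
Take the divergence in $i$, commute the derivatives, and contract with $G$. In an eigenbasis of $G$ this gives
\[
\langle\Delta G,G\rangle=-2\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2\ge2cm\,|G|^2 .
\]
Hence $\Delta|G|^2\ge4cm|G|^2$. Since $K\le0$ and the scalar curvature is constant, the curvature tensor is bounded, and so is $|G|$. The Omori--Yau maximum principle \cite{yau} provides points $x_k$ with $|G|^2(x_k)\to\sup|G|^2$ and $\limsup\Delta|G|^2(x_k)\le0$. Therefore $G=0$.
\end{proof}

\subsection{The higher mean curvatures}

\begin{theorem}\label{thm:symmetric}
If $\M_r$ is monotone on $M$ for some $3\le r\le m-1$, then $M$ is a symmetric space.
\end{theorem}

\begin{proof}
Note that $m\ge4$. For orthonormal $X,N$, Lemma \ref{lem:cyclic} gives $\beta(N,0)=\beta(N,\R X)=0$. The difference of these two relations is
\[
(\nabla_NR)(X,N,N,X)=(\nabla_N\Ric)(X,X).
\]
Polarizing \eqref{eq:cyclic}, we have $(\nabla_N\Ric)(N,X)=-\frac12(\nabla_X\Ric)(N,N)$ for all $X,N$. If we decompose an arbitrary $X$ along $N$ and $N^\perp$, we thus obtain the polynomial identity
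\begin{equation}\label{eq:poly}
(\nabla_NR)(X,N,N,X)=|N|^2(\nabla_N\Ric)(X,X)+\langle X,N\rangle(\nabla_X\Ric)(N,N).
\end{equation}

Put $P=(\nabla_N\Ric)(X,X)$, so that $(\nabla_X\Ric)(X,N)=-P/2$. We apply the Laplacian in the variable $N$ to \eqref{eq:poly}. For an orthonormal basis $e_i$ of $T_xM$, the contracted Bianchi identity gives
\[
\sum_i(\nabla_{e_i}R)(X,e_i,N,X)=P-(\nabla_X\Ric)(X,N)=\tfrac32P .
\]
So the left-hand side yields $2(2\cdot\frac32P+P)=8P$. The scalar curvature being constant, the right-hand side yields
\[
(2m+4)P+4(\nabla_X\Ric)(X,N)=(2m+2)P .
\]
As $m\ne3$, it follows that $P=0$. Thus $\nabla\Ric=0$, and by \eqref{eq:poly} the Jacobi operator is parallel along every geodesic. In a parallel frame, the Jacobi fields vanishing at a given point are then odd functions of the arc length from that point. Hence the geodesic symmetries are isometries.
\end{proof}

\subsection{The Gauss--Kronecker curvature}

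\begin{theorem}\label{thm:gk}
The total Gauss--Kronecker curvature $\M_{m-1}$ is monotone on $M$ if and only if $M$ has constant sectional curvature.
\end{theorem}

\begin{proof}
We have already observed that constant curvature is sufficient. Suppose that $\M_{m-1}$ is monotone. Condition (i) of Theorem \ref{thm:criterion}, with $F=\R e$, reads
\begin{equation}\label{eq:gk}
\Ric(e,e)\ge m\,K(e,N)\qquad\text{for all orthonormal }e,N .
\end{equation}

If $K(e,N)=0$ for some such pair, then $\Ric(e,e)=0$, so every plane containing $e$ is flat. Applying \eqref{eq:gk} to the pairs $(X,e)$, we get $\Ric(X,X)=0$ for all $X\perp e$. The scalar curvature is constant by Lemma \ref{lem:cyclic}, so it vanishes identically and $M$ is flat. We may therefore assume that $K<0$.

If $m=3$, then \eqref{eq:gk} says that for every orthonormal basis, the curvature of each coordinate plane is at least twice that of each of the others. Hence $K\le\Scal/10$, which is a negative constant. By Theorem \ref{thm:einstein}, $M$ is Einstein, and so has constant curvature.

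If $m\ge4$, then by Theorem \ref{thm:symmetric} $M$ is a symmetric space, necessarily of rank one. If it is not a real hyperbolic space, we may scale it so that $\max K=-1$ and $\Ric=-(m-1+3q)g$ with $q\in\{1,3,7\}$. This contradicts \eqref{eq:gk}.
\end{proof}

\section{Symmetric spaces of rank one}\label{sect:rank one}

The goal of this section is the following.

\begin{theorem}\label{thm:rank one}
Let $n\ge2$ and $0\le r\le m-1$. Then $\M_r$ is monotone
\begin{enumerate}
\item[(i)] on $\C H^n$ if and only if $2r\le n+3$;
\item[(ii)] on $\Hq H^n$ if and only if $5r\le2n+18$ and $(n,r)\ne(6,6)$;
\item[(iii)] on $\Oc H^2$ if and only if $r\le6$.
\end{enumerate}
\end{theorem}

These spaces are Einstein, so the cases $r\le2$ are settled, and they are symmetric, so $\beta=0$. For $r\ge3$ we show that $\alpha\ge0$ exactly in the stated ranges (Proposition \ref{prop:alpha}), and that $\gamma\ge0$ throughout these ranges (Proposition \ref{prop:gamma}).

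\subsection{The curvature tensor}
Let $M=\K H^n$ with $\K=\C,\Hq$ or $\Oc$, where $n=2$ if $\K=\Oc$. Put $q=\dim_\R\K-1$, so that $m=n(q+1)$. We recall some standard facts \cite{btv,browngray}.

Each tangent space is a copy of $\K^n$. Every unit vector $X$ lies in a unique $\K$-line, and we denote the orthogonal projection onto this line by $\Pi_X$. With the usual normalization,
\[
K(X,Y)=-1-3|\Pi_XY|^2
\]
for orthonormal $X,Y$, and $\Lambda=m-1+3q$. If $\K=\C$ or $\Hq$, then $|\Pi_XY|$ is the modulus of the hermitian product of $X$ and $Y$. If $\K=\Oc$, then for unit vectors
\begin{equation}\label{eq:hopf}
|\Pi_XY|^2=\tfrac12\big(1+\langle h(X),h(Y)\rangle\big),\qquad h(v,w)=(|v|^2-|w|^2,\,2v\bar w)\in S^8 .
\end{equation}

Fix $N$ and write $N^\perp=\V\oplus\D$, where $\R N\oplus\V$ is the line through $N$. Then $\dim\V=q$, and $\D$ is an orthogonal sum of $n-1$ lines. For $E\subset N^\perp$ of dimension $p=r-1$ put
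\[
y=\sum_{i\in E}|\Pi_Ne_i|^2\in[0,q],\qquad z=\sum_{i,j\in E,\ i\ne j}|\Pi_{e_i}e_j|^2\ge0 .
\]
Then \eqref{eq:alpha einstein} becomes
\begin{equation}\label{eq:alpha rank one}
\alpha(N,E)=m-1+3q-p-3py+3z .
\end{equation}

\subsection{The sign of $\alpha$}

\begin{lemma}\label{lem:adapted}
If $q<p\le m-2$ and $m-1-p<3q(p-q)$, then $\alpha(N,E)<0$ for some $E$ of dimension $p$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in each of the $n-1$ lines that make up $\D$. Let $E$ be spanned by $\V$ and $p-q$ of these basis vectors, spread as evenly as possible over the lines. Then $F\subset\D$ has dimension $l=m-1-p\geq1$. By \eqref{eq:alpha}, $\alpha=l-3\nu$, where $\nu$ is the number of pairs of basis vectors $i\in E$, $j\in F$ that lie in a common line.

If $p-q\le n-1$, then $\nu=q(p-q)$, and $\alpha<0$ by hypothesis. Otherwise every line contains a basis vector of $E$, so $\nu\ge l$ and again $\alpha<0$.
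\end{proof}

\begin{proposition}\label{prop:alpha}
Let $3\le r\le m-1$. Then $\alpha(N,E)\ge0$ for all $E$ of dimension $p=r-1$ if and only if $r$ lies in the range given in Theorem \ref{thm:rank one}.
\end{proposition}

\begin{proof}
\emph{The complex case.} Since $y\le1$ and $z\ge0$, formula \eqref{eq:alpha rank one} gives $\alpha\ge2n+2-4p=2n+6-4r$. If this number is negative, then Lemma \ref{lem:adapted} applies.

\smallskip
\emph{The quaternionic case.} If $5r>2n+18$, then $p\ge4$ and Lemma \ref{lem:adapted} applies.

Next let $n=6$ and $p=5$. Let $f_1,\dots,f_4\in\D$ be orthonormal for the hermitian product. Let $w_1,w_2,w_3$ be unit vectors at mutual angles $2\pi/3$ in the real span of $f_1,f_2$. Put
\[
e_1=v_1\mathbf i,\quad e_2=v_2\mathbf j,\quad e_3=v_3\mathbf k,\qquad\text{where } v_i=\tfrac{\sqrt8}{3}N+\tfrac13w_i,
\]
and put $e_4=f_3$, $e_5=f_4$. These five vectors are orthonormal and orthogonal to $N$. We have $y=\frac83$. The hermitian product of two different $v_i$ is $\frac89-\frac1{18}=\frac56$, so $z=\frac{25}6$. Hence
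\[
\alpha=32-5-40+\tfrac{25}2=-\tfrac12 .
\]

It remains to prove $\alpha\ge0$ when $10p\le4n+26$ and $(n,p)\ne(6,5)$. The quadratic form $|\Pi_N\cdot|^2$ has rank at most $3$ on $E$. So we may choose the basis of $E$ such that $\Pi_Ne_i=0$ for $i>s=\min(p,3)$. Let $G$ be the quaternionic Gram matrix of $e_1,\dots,e_s$, with eigenvalues $\mu_1\ge\dots\ge\mu_s\ge0$. It dominates the Gram matrix of the vectors $\Pi_Ne_i$, which has rank at most one and trace $y$. Hence $\mu_1\ge y$. Since $\tr G=s$,
\begin{equation}\label{eq:gram}
z\ge\sum_{i\ne j}|G_{ij}|^2=\sum_i(\mu_i-1)^2\ge\frac s{s-1}(\mu_1-1)^2\ge\frac32(y-1)_+^2 .
\end{equation}
Therefore $\alpha\ge4n+8-p-3py+\frac92(y-1)_+^2$. Minimizing over $y\in[0,3]$, we obtain
\[
\alpha\ge\begin{cases}4n+8-4p-\frac12p^2,&p\le6,\\[2pt] 4n+26-10p,&p\ge6.\end{cases}
\]
For $p\ge6$ this is nonnegative by assumption. For $p=2,3,4,5$ the bounds are
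\[
4n-2,\qquad4n-\tfrac{17}2,\qquad4n-16,\qquad4n-\tfrac{49}2 .
\]
Our assumptions give $n\ge4$ if $p=4$, and $n\ge7$ if $p=5$. So only the case $n=2$, $p=3$ is left. Here $G$ has rank at most $2$, so its eigenvalues are $\mu_1,3-\mu_1,0$, and $z=2\mu_1^2-6\mu_1+6$. Thus
\[
\alpha\ge13-9\mu_1+3z=6\mu_1^2-27\mu_1+31>0 .
\]

\smallskip
\emph{The octonionic case.} For $p\ge8$, Lemma \ref{lem:adapted} applies. In general, take $N=(1,0)$ and write $\sum_{i\in E}h(e_i)=(2y-p,\,b)$ with $b\in\Oc$. By \eqref{eq:hopf},
\[
z=\tfrac12\big(p^2+(2y-p)^2+|b|^2\big)-p .
\]
Substituting in \eqref{eq:alpha rank one} and completing the square,
\[
\alpha=36-4p-\tfrac38p^2+6\big(y-\tfrac34p\big)^2+\tfrac32|b|^2 .
\]
This is positive for $p\le5$. For $p=6,7$, let $v_1,\dots,v_p$ be orthonormal imaginary octonions, and put $e_i=\frac12(\sqrt3\,v_i,(-1)^iv_i)$. Then $y=\frac34p$. If $p=6$, then $b=0$ and $\alpha=-\frac32$. If $p=7$, then $|b|^2=\frac34$ and $\alpha=-\frac{37}4$.
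\end{proof}

\subsection{The sign of $\gamma$}

\begin{lemma}\label{lem:gamma}
Let $\dim E=k$ and $s=\min(k,q)$. There are numbers $x_1,\dots,x_q\in[0,1]$, at most $s$ of which are different from $1$, such that
\begin{equation}\label{eq:gamma bound}
\gamma(N,E)\ge3(\dim\D-2k)\sum_ax_a-(12s-6)\sum_ax_a(1-x_a).
\end{equation}
\end{lemma}

\begin{proof}
We read off the tensor $C$ from the Codazzi equation of a horosphere with outer normal $N$. Its shape operator is $\mathrm{id}+P_\V$, where $P_\V$ is the projection onto $\V$. It is isometric to a group of Heisenberg type with center $\V$ \cite{btv}.

Let $\xi_1,\dots,\xi_q$ be an orthonormal basis of $\V$. There are orthogonal complex structures $J_a$ on $\D$, which we extend by zero to $\V$, such that for left-invariant fields $X,Y\in\D$
\[
D_XY=\sum_a\langle J_aX,Y\rangle\xi_a,\qquad D_X\xi_a=D_{\xi_a}X=-J_aX,\qquad D_{\xi_a}\xi_b=0 .
\]
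By \eqref{eq:codazzi}, it follows that for all $X,Y,Z\in N^\perp$
\[
C(X,Y,Z)=B(Y,Z,X)+B(Z,X,Y)-2B(X,Y,Z),
\]
where $B(X,Y,Z)=\sum_a\langle J_aX,Y\rangle\langle\xi_a,Z\rangle$.

Let $P_F$ be the projection onto $F$. Choose the $\xi_a$ to be eigenvectors of $P_\V P_F|_\V$, with eigenvalues $x_a$. Since $\V\cap F$ has codimension at most $s$ in $\V$, at most $s$ of the $x_a$ are different from $1$. Put $w_{ab}=P_FJ_aP_F\xi_b$. Summing over a basis of $F$, we find
\begin{gather*}
\sum B_{ijl}^2=\sum_ax_a|P_FJ_aP_F|^2,\qquad \sum B_{ijl}B_{jli}=-\sum_{a,b}\langle w_{ab},w_{ba}\rangle,\\
\sum C_{ijl}^2=6\sum B_{ijl}^2-6\sum B_{ijl}B_{jli},\qquad \sum_lC_{jll}=3\Big\langle e_j,\sum_aw_{aa}\Big\rangle,
\end{gather*}
where the norm of an operator is the Hilbert--Schmidt norm. Therefore
\begin{equation}\label{eq:gamma exact}
\gamma=3\sum_ax_a|P_FJ_aP_F|^2+3\sum_{a,b}\langle w_{ab},w_{ba}\rangle-9\Big|\sum_aw_{aa}\Big|^2 .
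\end{equation}

The matrix of $P_FJ_aP_F$ arises from that of $J_a$ by deleting $k$ rows and $k$ columns, each of norm at most $1$. So $|P_FJ_aP_F|^2\ge\dim\D-2k$. The vector $P_F\xi_b$ has squared norm $x_b$, and its $\V$-component is $x_b\xi_b$. Its $\D$-component thus has norm $\zeta_b=\sqrt{x_b(1-x_b)}$, whence $|w_{ab}|\le\zeta_b$. The last two terms of \eqref{eq:gamma exact} therefore add up to at least
\[
-6\sum_a\zeta_a^2-12\sum_{a\ne b}\zeta_a\zeta_b\ge-(12s-6)\sum_a\zeta_a^2,
\]
because at most $s$ of the $\zeta_a$ are nonzero.
\end{proof}

\begin{proposition}\label{prop:gamma}
If $r\ge3$ lies in the range given in Theorem \ref{thm:rank one}, then $\gamma(N,E)\ge0$ for all $E$ of dimension $k=r-3$.
\end{proposition}

\begin{proof}
If $k=0$, then all $x_a=1$ and \eqref{eq:gamma bound} gives the claim. Let $k\ge1$. Since $x_a(1-x_a)\le x_a$, it suffices that $\dim\D-2k\ge4s-2$.

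In the complex case $s=1$, and the condition is $k\le n-2$. It holds because $2k\le n-3$.

In the quaternionic case the condition follows from $6k\le4n-2$, and we know that $5k\le2n+3$. If $n\le3$, then $k=1$, which is enough. If $n\ge4$, then $6k\le\frac65(2n+3)\le4n-2$.

In the octonionic case $k\le3$, and we use \eqref{eq:gamma bound} directly. At least four of the $x_a$ equal $1$, so the first term is at least $3\cdot2\cdot4=24$. The term subtracted is at most $30\cdot\frac34<24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank one}]
Combine Theorem \ref{thm:criterion} with Theorem \ref{thm:einstein} and Propositions \ref{prop:alpha} and \ref{prop:gamma}.
\end{proof}

\noindent\textbf{Remark.} In $\C H^2$, suppose that $JN$ is a principal direction, with curvature $\kappa_0$. Then \eqref{eq:E} reads
\[
\E_3=10\kappa_1\kappa_2-2\kappa_0(\kappa_1+\kappa_2)+6 ,
\]
which is visibly negative if $\kappa_0$ is large. On a geodesic sphere of radius $\rho$ we have $\kappa_1=\kappa_2=\coth\rho$ and $\kappa_0=\coth\rho+\tanh\rho$, so $\E_3=6\coth^2\rho+2$. This agrees with the derivative of $\M_3=2\pi^2\cosh^2\rho\cosh2\rho$ divided by the area $2\pi^2\sinh^3\rho\cosh\rho$.

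\subsection{The classification}

\begin{corollary}\label{cor:classification}
Let $M$ be a Hadamard manifold of dimension $m\ge3$ with $K\le-c<0$, and let $2\le r\le m-1$. Then $\M_r$ is monotone on $M$ if and only if either $r=2$ and $M$ is Einstein, or $r\ge3$ and $M$ is homothetic to one of the following:
\begin{itemize}
\item $\R H^m$;
\item $\C H^n$ with $2r\le n+3$;
\item $\Hq H^n$ with $5r\le2n+18$ and $(n,r)\ne(6,6)$;
\item $\Oc H^2$, with $r\le6$.
\end{itemize}
\end{corollary}

\begin{proof}
The case $r=2$ is Theorem \ref{thm:einstein}. If $r\ge3$ and $\M_r$ is monotone, then $M$ is symmetric by Theorem \ref{thm:symmetric}, and it has rank one since $K<0$. Monotonicity holds in constant curvature and is unaffected by scaling. Now apply Theorem \ref{thm:rank one}.
\end{proof}

\section{Concluding remarks and questions}\label{sect:questions}

\subsection{Spaces of higher rank}
For $r\ge3$, Theorem \ref{thm:symmetric} leaves only the symmetric spaces of rank at least two undecided. Both kinds of behavior occur among them.

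If $M$ is not flat but has a euclidean factor, then $\M_r$ is not monotone for any $r\ge2$. Indeed, take $N$ tangent to that factor, and choose $E$ so that $K_{ij}<0$ for some $i\in E$, $j\in F$. Then $\alpha(N,E)<0$.

On the other hand, let $M$ be a symmetric Einstein space with $\Lambda\ge4\max|K|$. Then $\M_3$ is monotone. Here $\alpha\ge0$ by \eqref{eq:alpha einstein}, and $\gamma(N,0)\ge0$ because $\sum_kC_{jkk}=-\Ric(e_j,N)=0$. An example is $SL(n,\R)/SO(n)$ with $n\ge8$, for which $\Lambda/\max|K|=n/2$.

What is the set of $r$ for which $\M_r$ is monotone on a given irreducible space of higher rank? Is it always an interval?

\subsection{The second mean curvature in the presence of flats}
The negative upper bound on the curvature cannot be dropped from Theorem \ref{thm:einstein}. In general
\[
\alpha(N,\R e)=\Ric(e,e)-2\Ric(N,N)+K(e,N).
\]
So $\M_2$ is monotone on a product of two hyperbolic $3$-spaces of slightly different curvatures, which is not Einstein. Does monotonicity of $\M_2$ on a Hadamard manifold always imply that the Ricci tensor is parallel?

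\begin{thebibliography}{99}

\bibitem{ags} J. Abardia, E. Gallego and G. Solanes, \emph{The Gauss--Bonnet theorem and Crofton-type formulas in complex space forms}, Israel J. Math. \textbf{187} (2012), 287--315.

\bibitem{alexander} S. Alexander, \emph{Locally convex hypersurfaces of negatively curved spaces}, Proc. Amer. Math. Soc. \textbf{64} (1977), 321--325.

\bibitem{btv} J. Berndt, F. Tricerri and L. Vanhecke, \emph{Generalized Heisenberg groups and Damek--Ricci harmonic spaces}, Lecture Notes in Math. 1598, Springer, 1995.

\bibitem{befu} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.

\bibitem{borbely} A. Borb\'ely, \emph{On the total curvature of convex hypersurfaces in hyperbolic spaces}, Proc. Amer. Math. Soc. \textbf{130} (2002), 849--854.

\bibitem{browngray} R. B. Brown and A. Gray, \emph{Riemannian manifolds with holonomy group Spin(9)}, in: Differential Geometry (in honor of K. Yano), Kinokuniya, Tokyo, 1972, 41--59.

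\bibitem{dekster} B. V. Dekster, \emph{Monotonicity of integral Gauss curvature}, J. Differential Geom. \textbf{16} (1981), 281--291.

\bibitem{gs22} M. Ghomi and J. Spruck, \emph{Total curvature and the isoperimetric inequality in Cartan--Hadamard manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No. 50.

\bibitem{gs23} M. Ghomi and J. Spruck, \emph{Total mean curvatures of Riemannian hypersurfaces}, Adv. Nonlinear Stud. \textbf{23} (2023).

\bibitem{gray} A. Gray, \emph{Einstein-like manifolds which are not Einstein}, Geom. Dedicata \textbf{7} (1978), 259--280.

\bibitem{kleiner} B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

\bibitem{reilly} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{santalo} L. A. Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

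\bibitem{yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
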